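\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=teal]{hyperref}
\setlist[enumerate]{itemsep=0.1cm,label=\upshape(\alph*)}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Notation}[equation]{Notation}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Conclusion}[equation]{Conclusion}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\tru}{\mathcal{TL}_{n}^{\leq k}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
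\newcommand{\oneb}{\mathbf{1}_{b}}
\newcommand{\onet}{\mathbf{1}_{t}}
\newcommand{\cupi}[1][i]{\mathrm{cup}_{#1}}
\newcommand{\capi}[1][i]{\mathrm{cap}_{#1}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\ssgap}{ssgap}
\DeclareMathOperator{\faith}{faith}
\DeclareMathOperator{\cchar}{char}

\begin{document}

\title{Temperley--Lieb monoids, cube roots of unity and representation gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khovanov, Sitaraman and Tubbenhauer proved exponential lower bounds for the
representation gap, the semisimple representation gap and the faithfulness of
truncated Temperley--Lieb monoids. We give a short, self-contained proof of
all three bounds. It uses neither dimension formulas for simple
representations nor extension groups. The key step is to evaluate one
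polynomial at cube roots of unity.
\end{abstract}

\subjclass[2020]{Primary: 20M30; Secondary: 18M05, 94A60}
\keywords{Temperley--Lieb monoid, representation gap, faithful representations, Gram matrices}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to show, by elementary linear algebra, that
truncated Temperley--Lieb monoids have no small nontrivial representations.

\subsection{Linear attacks and three lower bounds}

A small representation of a monoid can be used to attack cryptographic
protocols built on that monoid \cite{MR}. This led Khovanov, Sitaraman and
Tubbenhauer \cite{KST} to look for monoids without such representations.
Their main example is the monoid $\tru$, which consists of the identity and
the Temperley--Lieb diagrams on $n$ strands with at most $k$ through strands.
Their main theorem \cite[Theorem 4.5.2]{KST} states that, for $n\geq 5$,
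$k\leq 2\sqrt{n}$, $\cchar\K=0$ and any field $\LL$,
\begin{align}
\gap_{\K}(\tru)&\geq\frac{4}{(n+2\sqrt{n}+2)(n+2\sqrt{n}+4)}
\binom{n}{\frac{n}{2}-\sqrt{n}}\in\Theta(2^{n}n^{-5/2}),\label{Eq:Gap}\\
\ssgap_{\LL}(\tru)&\geq\frac{1}{n}\binom{n}{\floor{n/2}}
\in\Theta(2^{n}n^{-3/2}),\label{Eq:SSGap}\\
\faith_{\K}(\tru)&\geq\frac{6}{n+4}\binom{n}{\floor{n/2}-1}
\in\Theta(2^{n}n^{-3/2}).\label{Eq:Faith}
\end{align}
We reprove these bounds in Theorem~\ref{T:Main}. The argument gains a factor
of order $n$ in \eqref{Eq:Gap}, and it also applies when $\cchar\K>n/3$.

\begin{Remark}\label{R:Range}
The range printed in \cite{KST} starts at $k=0$, but the surrounding text
assumes $k\geq 3$ and the proof uses this. Some restriction is necessary:
for large $n$, the bound \eqref{Eq:Gap} is false if $k\leq 2$, and
\eqref{Eq:Faith} is false if $k\leq 1$, see Example~\ref{E:SmallK}.
We prove the three bounds in all other cases.
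\end{Remark}

\subsection{Old and new arguments}

The proof of \eqref{Eq:Gap} in \cite{KST} has two halves. The first excludes
extensions between trivial representations. It treats four types of
extensions and shows that two families of graphs are connected
\cite[Sections 2.2 and 4.4]{KST}. The second classifies the simple
representations and imports a lower bound for their dimensions from
\cite[Section 9]{Sp}, where the dimensions are obtained by computing and
inverting the decomposition matrix of the Temperley--Lieb algebra. The later
papers \cite{Ar,Li,ST} also pass through simple representations, and they
refer to \cite{KST} for that reduction.

We replace this by three steps.
\begin{enumerate}
\item The Gram matrix for $m$ through strands is invertible if
$m\equiv 2\bmod 3$. Indeed, a vector in its kernel would give an elementary
symmetric polynomial that vanishes at a point where it visibly does not
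(Proposition~\ref{P:Invertible}).

\item Gram matrices factor through representations, so their ranks bound
dimensions (Lemma~\ref{L:Factor}). This works for representations that need
not be simple, and it gives \eqref{Eq:Faith} directly.

\item By (a) and (b), a small representation identifies certain pairs of
diagrams. A short induction then shows that all diagrams with the least
possible number of through strands act by the same idempotent, which splits
the representation (Proposition~\ref{P:Split}).
\end{enumerate}
The bound \eqref{Eq:SSGap} is an inequality between binomial coefficients.
The only facts about diagrams that we take from the literature are the basic
ones listed in Section~\ref{SS:Diagrams}.

\begin{Remark}
The statement in (a) is classical, and several of the ideas that we combine
are old. Remarks~\ref{R:LitGram} and~\ref{R:LitSplit} give their sources.
The improved growth rate is not claimed as new either, see
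\cite[Section 1.2]{ST}. Our contribution is the short proof.
\end{Remark}

\section{Diagrams and their Gram matrices}

Background on the Temperley--Lieb calculus can be found in \cite{KL,RSA}.
Our diagram conventions are those of \cite{KST}.

\subsection{Diagrams and truncations}\label{SS:Diagrams}

A \emph{diagram} $m\to n$ is a crossingless matching of $m$ bottom and $n$
top points. A strand is a \emph{cup} if it joins two top points, a \emph{cap}
if it joins two bottom points, and a \emph{through strand} otherwise. To form
$ab$, put $a$ on top of $b$ and erase all circles. We write $a\otimes b$ for
juxtaposition and $a^{\ast}$ for $a$ turned upside down.

The diagrams $n\to n$ form the monoid $\TL_{n}$. Let $\cupi\colon n-2\to n$
consist of the cup $(i,i+1)$ and through strands, and let
$\capi=\cupi^{\ast}$. The idempotents $u_{i}=\cupi\capi$ generate $\TL_{n}$
and satisfy $u_{i}u_{i\pm 1}u_{i}=u_{i}$.

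Let $\B_{m}^{n}$ be the set of diagrams $m\to n$ without caps, where always
$0\leq m\leq n$ and $m\equiv n\bmod 2$. Its elements have $r=\frac{n-m}{2}$
cups, and they are counted by the ballot number
\begin{equation}\label{Eq:Ballot}
w(n,m)=|\B_{m}^{n}|=\frac{m+1}{n-r+1}\binom{n}{r}.
\end{equation}
Let $\J_{m}\subset\TL_{n}$ be the set of diagrams with exactly $m$ through
strands. Each of them is $ab^{\ast}$ for unique $a,b\in\B_{m}^{n}$.
For $c\in\B_{m}^{n}$ we have $c^{\ast}c=\id_{m}$. Hence
\begin{equation}\label{Eq:Corner}
\TL_{m}\to\TL_{n},\quad y\mapsto cyc^{\ast}
\quad\text{is injective and multiplicative.}
\end{equation}

\begin{Definition}
For $0\leq k\leq n$ with $k\equiv n\bmod 2$, the \emph{truncated
Temperley--Lieb monoid} is $\tru=\{1\}\cup\bigcup_{m\leq k}\J_{m}$.
\end{Definition}

\begin{Definition}
For $a,b\in\B_{m}^{n}$ let $\langle a,b\rangle=1$ if $a^{\ast}b=\id_{m}$, and
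$\langle a,b\rangle=0$ otherwise. The matrix $G_{m}^{n}$ of the resulting
bilinear form on $\K\B_{m}^{n}$ is the \emph{Gram matrix}.
\end{Definition}

\begin{Notation}
From now on $\K$ is a field with $\cchar\K=0$ or $\cchar\K>n/3$.
\end{Notation}

\subsection{Cups and polynomials}

Extending the field does not change the rank of $G_{m}^{n}$. So for the rest
of this section we may fix $\omega\in\K$ with $\omega^{2}+\omega+1=0$, and
thus $\omega^{3}=1$. For $a\in\B_{m}^{n}$ define
\begin{equation*}
p(a)=\prod_{\text{cups $(h,j)$ of $a$},\ h<j}[h,j],
\quad\text{where }[h,j]=x_{j}-\omega x_{h}.
\end{equation*}
Extend $p$ linearly to $\K\B_{m}^{n}$. Its values are linear combinations of
squarefree monomials of degree $r$ in $x_{1},\dots,x_{n}$.

\begin{Example}
For an element of $\B_{2}^{6}$ this reads
\begin{equation*}
\begin{tikzpicture}[baseline=0.2cm,line width=1pt]
\draw (0.5,0) to (0.5,0.6);
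\draw (1,0.6) to[out=270,in=180] (1.75,0.1) to[out=0,in=270] (2.5,0.6);
\draw (1.5,0.6) to[out=270,in=180] (1.75,0.35) to[out=0,in=270] (2,0.6);
\draw (3,0) to (3,0.6);
\foreach \j in {1,...,6} {\node at (0.5*\j,0.82) {\scriptsize\j};}
\end{tikzpicture}
\quad\longmapsto\quad(x_{5}-\omega x_{2})(x_{4}-\omega x_{3}).
\end{equation*}
\end{Example}

We view $\capi$ as a linear map $\K\B_{m}^{n}\to\K\B_{m}^{n-2}$. It sends $a$
to zero if $i$ and $i+1$ both lie on through strands of $a$, and to the
diagram $\capi a$ otherwise. Its counterpart on polynomials is
\begin{equation*}
\partial_{i}(f_{0}+f_{1}x_{i}+f_{2}x_{i+1}+f_{3}x_{i}x_{i+1})
=f_{1}-\omega^{2}f_{2},
\end{equation*}
where $f_{0},\dots,f_{3}$ involve neither $x_{i}$ nor $x_{i+1}$.

\begin{Lemma}\label{L:Poly}
The map $p$ is injective. Moreover $p\circ\capi=\partial_{i}\circ p$, if the
$n-2$ remaining top points keep their old labels.
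\end{Lemma}

\begin{proof}
Order monomials lexicographically with $x_{n}>\dots>x_{1}$. The leading
monomial of $p(a)$ records the right endpoints of the cups of $a$, and these
determine $a$. So $p$ is injective.

For the second claim, only the factors of $p(a)$ that contain $x_{i}$ or
$x_{i+1}$ matter. Planarity leaves the following cases, where $h<j$:
\begin{equation*}
\begin{array}{l|l|l}
\text{strands at $i$ and $i+1$}&\text{factors}&\text{image under }\partial_{i}\\
\hline
\text{two through strands}&1&0\\
\text{a single cup}&[i,i+1]&-\omega-\omega^{2}=1\\
\text{a cup and a through strand}&[h,i]\ \text{or}\ [i+1,j]&1\\
\text{two cups side by side}&[h,i][i+1,j]&x_{j}-\omega^{4}x_{h}=[h,j]\\
\text{two nested cups}&[i,j][i+1,h]\ \text{or}\ [j,i][h,i+1]
&-\omega x_{h}+\omega^{3}x_{j}=[h,j]
\end{array}
\end{equation*}
In each case this is what $\capi$ does to the cups of $a$.
\end{proof}

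\subsection{Ranks of Gram matrices}

The next proof is the only place where the characteristic of $\K$ enters.

\begin{Proposition}\label{P:Invertible}
If $m\equiv 2\bmod 3$, then $G_{m}^{n}$ is invertible.
\end{Proposition}

\begin{proof}
We use induction on $r=\frac{n-m}{2}$, starting from $G_{m}^{m}=(1)$.
Let $r\geq 1$ and let $v$ lie in the kernel of $G_{m}^{n}$. Then
$\langle a,\capi v\rangle=\langle\cupi a,v\rangle=0$ for all
$a\in\B_{m}^{n-2}$, so $\capi v=0$ by induction. By Lemma~\ref{L:Poly} we get
$\partial_{i}p(v)=0$ for all $i$. This says that replacing $x_{i}$ by
$x_{i+1}$, in a monomial without $x_{i+1}$, multiplies its coefficient in
$p(v)$ by $\omega$. Hence there is $\lambda\in\K$ with
\begin{equation*}
p(v)=\lambda e,\quad\text{where $e$ is the coefficient of $t^{r}$ in }
E=\prod_{i=1}^{n}(1+\omega^{i}x_{i}t).
\end{equation*}
We now evaluate at $x_{i}=\omega^{i}$ for all $i$, except that we put
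$x_{n}=0$ if $3\mid n$. Note that $n\equiv 2r+2\bmod 3$.

\emph{The value of $p(v)$ is zero.} Every $a\in\B_{m}^{n}$ has an innermost
cup $(i,i+1)$. If $3\mid n$, then $r\geq 2$, so some cup avoids $n$ and we can
choose $i+1<n$. The factor $x_{i+1}-\omega x_{i}$ of $p(a)$ then vanishes.

\emph{The value of $e$ is not zero.} The factors of $E$ become
$1+\omega^{2}t$, $1+\omega t$, $1+t$, repeated periodically. The first two
multiply to $1-t+t^{2}$, and all three to $1+t^{3}$. With
$s=\floor{\frac{n-1}{3}}$ we get
\begin{equation*}
E=\begin{cases}
(1+t^{3})^{s}(1+\omega^{2}t)&\text{if }n\equiv 1\bmod 3,\\
(1+t^{3})^{s}(1-t+t^{2})&\text{otherwise.}
\end{cases}
\end{equation*}
In the first case $r\equiv 1\bmod 3$. So in both cases the coefficient of
$t^{r}$ is $\binom{s}{\floor{r/3}}$ times $\omega^{2}$ or $\pm 1$. This is
nonzero in $\K$, because $\floor{r/3}\leq s<n/3$.

Thus $\lambda=0$, and $v=0$ since $p$ is injective.
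\end{proof}

Every other $m\geq 2$ is reached by adding one or two through strands.

\begin{Lemma}\label{L:Rank}
Let $m\geq 2$, and choose $d\in\{0,1,2\}$ with $m-d\equiv 2\bmod 3$. Then
\begin{equation*}
\rank G_{m}^{n}\geq w(n-d,m-d)\geq\frac{1}{2n}\binom{n}{\frac{n-m}{2}}.
\end{equation*}
\end{Lemma}

\begin{proof}
The injection $a\mapsto a\otimes\id_{1}$ preserves $\langle a,b\rangle$.
So the invertible matrix $G_{m-d}^{n-d}$ is a submatrix of $G_{m}^{n}$.
The same injection, \eqref{Eq:Ballot} and $n-r\geq\frac{n}{2}$ give
\begin{equation*}
w(n-d,m-d)\geq w(n-2,m-2)=\frac{(m-1)(n-r)}{n(n-1)}\binom{n}{r}
\geq\frac{1}{2n}\binom{n}{r}.\qedhere
\end{equation*}
\end{proof}

\begin{Remark}\label{R:LitGram}
Proposition~\ref{P:Invertible} is the known fact that the so-called critical
cell modules are simple. In characteristic zero see \cite{GW,We} and
\cite[Section 4]{RSA}, where it is deduced from a formula for the Gram
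determinant. For positive characteristic see \cite{An,Sp}. The map $p$ is the
usual realization of diagrams in tensor space, which goes back to
\cite{RTW,TL}. Reducing to a vector killed by all caps is a standard device in
the study of maps between cell modules, see \cite{GL,CGM,Sp}. The computation
of $e$ is an instance of the quantum Lucas theorem.
\end{Remark}

\section{Representations of truncated monoids}

In this section $n\geq 5$, and $\rho\colon\tru\to\mathrm{End}_{\K}(M)$ is a
finite-dimensional representation, extended linearly to the monoid algebra.

\subsection{The three invariants}

There are two \emph{trivial representations}, both of dimension one. On
$\onet$ all elements act as $1$. On $\oneb$ all elements other than the
identity act as $0$.

Multiplication on the left keeps all caps of a diagram, multiplication on the
right keeps all cups, and $(a'a^{\ast})(ab^{\ast})=a'b^{\ast}$. So the left
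cells (Green's $L$-classes) of $\tru$ in $\J_{m}$ are the sets
$\B_{m}^{n}b^{\ast}$, of size $w(n,m)$, and the $H$-cells are singletons.
The definitions of \cite{KST} therefore take the following form.

\begin{Definition}
\leavevmode
\begin{enumerate}
\item The \emph{representation gap} $\gap_{\K}(\tru)$ is the least dimension
of a representation that is not a direct sum of trivial representations.

\item The \emph{semisimple dimension} of a nontrivial simple representation,
over any field $\LL$, is $w(n,m)$, where $m\leq k$ is minimal such that
$\J_{m}$ does not act as zero. The \emph{semisimple representation gap}
$\ssgap_{\LL}(\tru)$ is the least of these numbers, or $\infty$ if there are
none.

\item The \emph{faithfulness} $\faith_{\K}(\tru)$ is the least dimension of a
representation that is injective on the set $\tru$.
\end{enumerate}
\end{Definition}

\subsection{Gram matrices and dimensions}

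\begin{Lemma}\label{L:Factor}
Let $2\leq m\leq k$ and $c\in\B_{m}^{n}$.
\begin{enumerate}
\item If $\rho(\J_{j})=0$ for all $j<m$, then
$\dim M\geq\rank G_{m}^{n}\cdot\rank\rho(cc^{\ast})$.

\item We always have
$\dim M\geq w(n-m+2,2)\cdot\rank\rho\big(c(1-u_{1})c^{\ast}\big)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $G$ be a matrix, and suppose that $X_{a}Y_{b}=G_{ab}P$ for some
endomorphisms $X_{a}$, $Y_{b}$, $P$ of $M$. The block matrix
$(X_{a}Y_{b})_{a,b}$ is the Kronecker product of $G$ and $P$. It is also a
block column times a block row, so it factors through $M$. Hence
$\dim M\geq\rank G\cdot\rank P$.

\emph{(a).} Take $X_{a}=\rho(ca^{\ast})$ and $Y_{b}=\rho(bc^{\ast})$ for
$a,b\in\B_{m}^{n}$. If $a^{\ast}b\neq\id_{m}$, then it has fewer than $m$
through strands. So $X_{a}Y_{b}=\langle a,b\rangle\rho(cc^{\ast})$.

\emph{(b).} For $a\in\B_{2}^{n-m+2}$ let
$\hat{a}=a\otimes\id_{m-2}\in\B_{m}^{n}$. Take
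$X_{a}=\rho\big(c(1-u_{1})\hat{a}^{\ast}\big)$ and
$Y_{b}=\rho(\hat{b}c^{\ast})$. Since $\TL_{2}=\{1,u_{1}\}$, the diagram
$\hat{a}^{\ast}\hat{b}$ is $1$ if $\langle a,b\rangle=1$, and $u_{1}$
otherwise. As $(1-u_{1})u_{1}=0$, we get
$X_{a}Y_{b}=\langle a,b\rangle\rho\big(c(1-u_{1})c^{\ast}\big)$. The matrix
$G_{2}^{n-m+2}$ is invertible by Proposition~\ref{P:Invertible}.
\end{proof}

\subsection{Splitting off trivial representations}

Let $\eps\in\{0,1\}$ and $l\in\{3,4\}$ have the same parity as $n$. Call
$a,a'\in\B_{\eps}^{n}$ \emph{neighbors} if $a=cy$ and $a'=cz$ for some
$c\in\B_{l}^{n}$ and $y,z\in\B_{\eps}^{l}$.

\begin{Lemma}\label{L:Connected}
Any two elements of $\B_{\eps}^{n}$ are joined by a chain of neighbors.
\end{Lemma}

\begin{proof}
We prove this for all $n\geq l$ by induction. For $n=l$ take $c=\id_{l}$.
For $n\geq l+2$, the set $\B_{\eps}^{n}$ is covered by the sets
$C_{i}=\cupi\B_{\eps}^{n-2}$ of diagrams with the cup $(i,i+1)$, where
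$1\leq i<n$. Each $C_{i}$ is connected, since $\cupi$ takes neighbors to
neighbors. If $|i-j|\geq 2$, then $C_{i}$ meets $C_{j}$. So $C_{1}$ meets
$C_{3},\dots,C_{n-1}$, and $C_{2}$ meets $C_{4}$.
\end{proof}

\begin{Proposition}\label{P:Split}
Let $k\geq 3$, and assume that $\rho(cu_{1}c^{\ast})=\rho(cc^{\ast})$ for all
$c\in\B_{l}^{n}$. Then $M$ is the direct sum of copies of $\onet$ and a
representation $N$ on which $\J_{\eps}$ acts as zero.
\end{Proposition}

\begin{proof}
Fix $c\in\B_{l}^{n}$. The map $\varphi(y)=\rho(cyc^{\ast})$ on $\TL_{l}$ is
multiplicative by \eqref{Eq:Corner}, and $\varphi(u_{1})=\varphi(1)$.
If $\varphi(u_{i})=\varphi(1)$, then
$\varphi(u_{i+1})=\varphi(u_{i}u_{i+1}u_{i})=\varphi(u_{i})$. So $\varphi$ is
constant. For neighbors $a=cy$, $a'=cz$ and any $b\in\B_{\eps}^{n}$ this gives
\begin{equation*}
\rho(a'b^{\ast})=\varphi(zy^{\ast})\rho(ab^{\ast})
=\varphi(1)\rho(ab^{\ast})=\rho(ab^{\ast}).
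\end{equation*}
By Lemma~\ref{L:Connected}, $\rho(ab^{\ast})$ does not depend on $a$. By the
mirror argument it does not depend on $b$. So $\rho$ takes a single value
$\pi$ on $\J_{\eps}$. As $\J_{\eps}$ is a two-sided ideal, we have
$\rho(s)\pi=\pi=\pi\rho(s)$ for all $s\in\tru$, and in particular
$\pi^{2}=\pi$. The required decomposition is
$M=\operatorname{im}\pi\oplus\ker\pi$.
\end{proof}

\begin{Remark}\label{R:LitSplit}
Lemma~\ref{L:Factor}(a) is a version of the classical link between ranks of
Gram matrices and dimensions of simple representations, see
\cite[Section 5.4]{St}. The last step of Lemma~\ref{L:Connected} is modeled on
the argument with commuting generators that \cite[Section 4.4]{KST} uses for
the untruncated monoid. The fact that identifying a few diagrams collapses
$\J_{\eps}$ belongs to the theory of congruences on ideals of diagram monoids,
which is developed in \cite{ER}.
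\end{Remark}

\subsection{The lower bounds}

It remains to put the pieces together. Recall that $k\equiv n\bmod 2$.

\begin{Theorem}\label{T:Main}
Let $n\geq 5$, let $\cchar\K=0$ or $\cchar\K>n/3$, and let $\LL$ be any field.
\begin{enumerate}
\item If $k\geq 3$, then
\begin{equation*}
\gap_{\K}(\tru)\geq\frac{1}{2n}\binom{n}{\frac{n-k}{2}}.
\end{equation*}
In particular, \eqref{Eq:Gap} holds for $3\leq k\leq 2\sqrt{n}$.

\item If $k\leq 2\sqrt{n}$, then
$\ssgap_{\LL}(\tru)\geq\frac{1}{n}\binom{n}{\floor{n/2}}$.

\item If $k\geq 2$, then
$\faith_{\K}(\tru)\geq\frac{6}{n+4}\binom{n}{\floor{n/2}-1}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Representation gap.}
Let $D$ be the bound in (a), and suppose that $\dim M<D$. By
Lemma~\ref{L:Rank} we have $\rank G_{m}^{n}\geq D$ for $2\leq m\leq k$, and
the case $m=l$ of that lemma also gives $w(n-l+2,2)\geq D$.

Thus Lemma~\ref{L:Factor}(b) forces $\rho(cu_{1}c^{\ast})=\rho(cc^{\ast})$ for
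all $c\in\B_{l}^{n}$. Let $N$ be as in Proposition~\ref{P:Split}. Suppose that
some $ab^{\ast}\in\J_{m}$ with $m\leq k$ does not kill $N$, and take $m$
minimal. Then $m\geq 2$, and $aa^{\ast}$ does not kill $N$ either, since
$ab^{\ast}=(aa^{\ast})(ab^{\ast})$. Lemma~\ref{L:Factor}(a) gives
$\dim N\geq D$, a contradiction. So $N$ is a direct sum of copies of $\oneb$,
and $M$ is a direct sum of trivial representations.

The binomial coefficient in \eqref{Eq:Gap} is defined by the Gamma function.
The function $x\mapsto\binom{n}{x}$ is log-concave on $[0,n]$ and symmetric
about $\frac{n}{2}$, so it increases on $[0,\frac{n}{2}]$. For
$k\leq 2\sqrt{n}$ we get $D\geq\frac{4}{8n}\binom{n}{n/2-\sqrt{n}}$, and
\eqref{Eq:Gap} follows from $8n\leq(n+2)^{2}$.
\medskip

\emph{Semisimple representation gap.}
Let $m\leq 2\sqrt{n}$ and $r=\frac{n-m}{2}$. Then $r\geq 1$, so
$w(n,m)\geq\frac{m+1}{n}\binom{n}{r}$. Hence it suffices to show that
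\begin{equation*}
R=\binom{n}{\floor{n/2}}\Big/\binom{n}{r}
=\prod_{j}\frac{n+1+j}{n+1-j}\leq m+1,
\end{equation*}
where $j$ runs over the positive terms of $m-1,m-3,\dots$. These satisfy
$j^{2}\leq 4n$ and $\sum j\leq\frac{m^{2}}{4}\leq n$. The inequality
$\log y\leq(y-1)/\sqrt{y}$ for $y\geq 1$ gives
\begin{equation*}
\log R\leq\sum_{j}\frac{2j}{\sqrt{(n+1)^{2}-j^{2}}}\leq\frac{2n}{n-1}.
\end{equation*}
If $m\geq 8$, then $n\geq 16$ and $\log R\leq\frac{32}{15}<\log 9$.
If $m\leq 1$, then $R=1$. For $m=2,\dots,7$ the least admissible values of $n$
are $6,5,6,7,10,13$, where $R=\frac{4}{3},2,\frac{10}{3},5,\frac{28}{5},6$.
For fixed $m$, the product $R$ decreases as $n$ grows.
\medskip

\emph{Faithfulness.}
Let $\rho$ be faithful. Take $m\in\{2,3\}$ with the parity of $n$, take
$c\in\B_{m}^{n}$, and put $P=\rho\big(c(1-u_{1})c^{\ast}\big)$. Then $P\neq 0$
by \eqref{Eq:Corner}. For even $n$, Lemma~\ref{L:Factor}(b) gives
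\begin{equation*}
\dim M\geq w(n,2)=\frac{6}{n+4}\binom{n}{\frac{n}{2}-1}.
\end{equation*}
For odd $n$ put $U=\rho(cu_{2}c^{\ast})$. Then $UPU=0$, because
$u_{2}u_{1}u_{2}=u_{2}$. If $P$ had rank one, this would force $UP=0$ or
$PU=0$. Both are excluded by \eqref{Eq:Corner}, as $u_{2}u_{1}$ and
$u_{1}u_{2}$ differ from $u_{2}$. So $\rank P\geq 2$, and
Lemma~\ref{L:Factor}(b) gives
\begin{equation*}
\dim M\geq 2w(n-1,2)=\frac{6}{n}\binom{n}{\floor{n/2}-1}.\qedhere
\end{equation*}
\end{proof}

The growth rates in \eqref{Eq:Gap}--\eqref{Eq:Faith} follow from Stirling's
formula, by which all three binomial coefficients are in
$\Theta(2^{n}n^{-1/2})$.

\subsection{Sharpness}

The conditions $k\geq 3$ and $k\geq 2$ in Theorem~\ref{T:Main} cannot be
dropped.

\begin{Example}\label{E:SmallK}
Let $k\leq 2$ and $\cchar\K=0$. For $s=ab^{\ast}\in\J_{m}$ define
$\bar{s}\in\B_{\eps}^{n}$ by $\bar{s}=a$ if $m\leq 1$, and
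$\bar{s}=a\,\cupi[1]$ if $m=2$. Then $\overline{ss'}=\bar{s}$ for all
$s'\in\tru$. So any injection $f\colon\B_{\eps}^{n}\to\K$ defines a
representation by
\begin{equation*}
\rho(1)=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
\rho(s)=\begin{pmatrix}0&f(\bar{s})\\0&1\end{pmatrix}\quad\text{for }s\neq 1.
\end{equation*}
It is not a direct sum of trivial representations, since the elements
$s\neq 1$ do not all act in the same way. Hence $\gap_{\K}(\tru)\leq 2$.
If $k\leq 1$, then the direct sum of $\rho$ and
$s\mapsto\rho(s^{\ast})^{T}$ is faithful, so $\faith_{\K}(\tru)\leq 4$.
\end{Example}

\begin{Example}\label{E:Upper}
The monoid $\tru$ acts on the set $\B_{\eps}^{n}$, and $aa^{\ast}\in\J_{\eps}$
sends every element to $a$. So $\K\B_{\eps}^{n}$ is not a direct sum of
trivial representations, and
$\gap_{\K}(\tru)\leq w(n,\eps)\in\Theta(2^{n}n^{-3/2})$.
\end{Example}

\begin{Conclusion}
By Theorem~\ref{T:Main}(a) and Example~\ref{E:Upper}, we have
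$\gap_{\K}(\tru)\in\Theta(2^{n}n^{-3/2})$, uniformly for
$3\leq k\leq 2\sqrt{n}$. In this range, avoiding the exact dimensions of the
simple representations costs only a constant factor.
\end{Conclusion}

\end{document}
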